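# The bottleneck of the one-dimensional Burgers equation in the limit of sharp truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study shocks of the one-dimensional Burgers equation when the dissipation, for instance the hyperviscosity $k^{2\alpha}$, approaches a sharp cut-off at wave-number one. Pauls and Ray described the bottleneck of this problem by a linearized solution with a numerically determined amplitude and phase. They also found numerically a limiting spectrum which diverges at the cut-off with an exponent close to $2/3$. We prove that the limit exists, is the same for hyperviscous and cosh-dissipation, and is the unique odd, single-signed solution of a band-limited equation. The exponent is $1/2$, and we compute the coefficient exactly. For integer $\alpha\to\infty$ the amplitude is asymptotic to $\sqrt{4/(3\alpha)}$ and the phase tends to $\pi/4$. The bottleneck in the compensated energy spectrum has height of order $\alpha$, width of order $1/\alpha$, and a shape given by the Gamma function.

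## 1. Introduction

In a turbulent flow, energy passes through the inertial range before it is removed at small scales. Where the two regimes meet, the compensated energy spectrum has a bump, the bottleneck [1]. The bump grows when the Laplacian is replaced by a steeper dissipation, and very steep dissipation acts like a Galerkin truncation [2]. Its height and shape depend on nonlinearity and dissipation together, which makes them hard to calculate.

For the Burgers equation the question can be posed precisely, because dissipation is concentrated in shocks. With a dissipation symbol $f(k)$ and $D=-i\,d/dx$, the rescaled shock obeys the boundary layer equation

$$f(D)u+uu'=0,\qquad u(\pm\infty)=\mp1. \tag{1.1}$$

Connecting orbits of such higher-order equations have long been obtained by topological methods [3, 4, 5], and uniqueness for $f=k^4$ is due to McCord [6]. Boyd [7] computed the profiles for $f=k^{2\alpha}$. Frisch *et al.* [8] related their oscillating tails to the bottleneck, and Banerjee [9] considered $1<\alpha<2$. As pointed out in [8], the linear theory of the tails does not predict how the bottleneck depends on $\alpha$, nor even whether the least damped mode is excited.

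The closest work is that of Pauls and Ray [10]. They modelled the bottleneck by the least damped mode, taking its amplitude and phase from simulations. They also observed that hyperviscosity and the cosh-dissipation of [11] appear to give the same profile $u_\infty$ as the cut-off becomes sharp. Its spectrum was fitted by $(1-k)^{-\Delta}$ with $\Delta\approx2/3$, corresponding to a tail $x^{-1/3}$. An equation for $u_\infty$, a theory of $\Delta$, and the form of the limiting dissipation term were left open.

Here we obtain the equation and prove convergence to its solution. We show that $\Delta=1/2$ and that

$$u_\infty(x)=-1-\frac{2}{\sqrt{3\pi x}}\,\sin\Big(x-\frac\pi4\Big)+O\Big(\frac{\ln x}{x}\Big),\qquad x\to+\infty .$$

We then determine the amplitude, the phase and the whole bottleneck to leading order in $\alpha$, with no fitted parameter. The nonlinearity is not small in this limit, but its entire effect on the leading singularity turns out to be a factor $\sqrt{2/3}$.

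Three classical ideas are used. Our a priori bound adapts Szegő's argument for the maximum of weighted orthogonal polynomials [12, Theorem 7.2] to totally positive kernels. The linear part is inverted by the Wiener–Hopf method [13]. The factor $\sqrt{2/3}$ comes from an identity analogous to the energy release rate of a crack [14].

Section 2 constructs the profiles, and Section 3 gives estimates which are uniform in $\alpha$. The main results are Theorem 4.1, on the truncated solution, and Theorem 5.1, on the bottleneck. Section 6 discusses their scope.

## 2. Solutions of the boundary layer equation with modified dissipation

We write $\hat v(k)=\int v(x)e^{-ikx}dx$ and call the support of $\hat v$ the spectrum of $v$. We consider $f(k)=k^2\sigma(k)$, where $\sigma$ is non-constant and of the form

$$\sigma(k)=c\,k^{2p}\prod_j(1+a_jk^2),\qquad c>0,\quad p\in\mathbb N_0,\quad a_j\ge0,\quad \sum_j a_j<\infty. \tag{2.1}$$

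This covers $f=k^{2\alpha}$ with integer $\alpha\ge2$ and $f=k^4+ak^2$ with $a\ge0$. By the product formula for $\sinh$, it also covers $f=e^{-\mu}(\cosh\mu k-1)$.

Set $U=-u$, $F(U)=U^2-1$ and $G(U)=\frac13U^3-U+\frac23$, so that $G'=F$. Integrating (1.1) once gives

$$F(U)=-2\sigma(D)U', \tag{2.2}$$

which we read as an identity between distributions in $k$. A *profile* is an odd continuous solution of (2.2) with $U\ge0$ for $x\ge0$ and $U(+\infty)=1$. This is the sign pattern assumed in [10] on numerical grounds.

**Theorem 2.1.** *For every $\sigma$ of the form (2.1) there is a profile with*

$$0\le U\le\sqrt3\quad(x\ge0),\qquad \frac1{2\pi}\int_{k\ne0}\sigma\,|\widehat{U'}|^2dk\le\frac23. \tag{2.3}$$

*If $\sigma$ is a polynomial, there is no other profile.*

### 2.1. Existence and an a priori bound

First let $\sigma$ be a polynomial. Let $\mathcal A=-d^2/dx^2$ on $[0,L]$, with a Neumann condition at $0$ and a Dirichlet condition at $L$. Let $K(x,y)$ be the kernel of $\sigma(\sqrt{\mathcal A})^{-1}$.

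The Green functions of $\mathcal A$ and $1+a\mathcal A$ are totally positive: their minors with increasing arguments are non-negative. Composition preserves this property [15, 16], so $K$ has it. Since all eigenvalues of $K$ are positive, the matrix $K(t_i,t_j)$ is positive definite for distinct $t_i\in(0,L)$.

Let $\tilde F$ equal $F$ on $[0,2]$ and be continued by constants. Let $\tilde G$ be its primitive with $\tilde G(1)=0$. As $\tilde F$ is bounded, Schauder's theorem gives a solution of

$$U(x)=\int_0^xV,\qquad V(x)=-\frac12\int_0^LK(x,y)\Phi(y)\,dy,\qquad \Phi=\tilde F(U).$$

We claim that

$$\tilde G(U(a))-\tilde G(0)=\int_0^a\Phi V\,dx\le0\qquad(0\le a\le L). \tag{2.4}$$

The function $U-1$ has finitely many zeros. Otherwise Rolle's theorem and uniqueness for the differential equation $2\sigma(D)U'=-\tilde F(U)$ would give $U\equiv1$, whereas $U(0)=0$. Let $t_1<\dots<t_r$ be its sign changes, where $r=0$ is allowed. Put $e(x)=(-1)^{\#\{n:\,t_n<x\}}$. Then

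$$\Phi=-e|\Phi|,\qquad (-1)^{n-1}V(t_n)\ge0 .$$

With $T=(K(t_i,t_j))$, define

$$\Lambda_n(x)=\sum_j(T^{-1})_{nj}K(x,t_j),\qquad K_0(x,y)=K(x,y)-\sum_n\Lambda_n(x)K(t_n,y).$$

By Cramer's rule, $\Lambda_n\det T$ is the minor of $K$ with rows $t_1,\dots,t_r$, the $n$-th replaced by $x$, and columns $t_1,\dots,t_r$. Likewise $K_0\det T$ is the minor with rows $x,t_1,\dots,t_r$ and columns $y,t_1,\dots,t_r$. Putting the arguments in increasing order gives

$$(-1)^ne(x)(x-t_n)\Lambda_n(x)\ge0,\qquad e(x)e(y)K_0(x,y)\ge0,\qquad(-1)^{n+j}(T^{-1})_{nj}\ge0 .$$

Now decompose

$$\Phi V=\sum_nV(t_n)\Lambda_n\Phi-\frac12\,\Phi\int_0^LK_0(\cdot,y)\Phi(y)\,dy .$$

The last term, including its minus sign, is non-positive everywhere. The $n$-th term of the sum is non-positive for $x<t_n$ and non-negative for $x>t_n$. Its integral over $[0,L]$ is

$$-2\sum_j(T^{-1})_{nj}V(t_n)V(t_j)\le0 .$$

Hence its integral over every $[0,a]$ is non-positive, and (2.4) follows.

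The function $\tilde G$ decreases up to $1$ and increases afterwards, and $\tilde G(0)=\tilde G(\sqrt3)=2/3$. So (2.4) implies $0\le U\le\sqrt3$, and $\Phi=F(U)$. In addition,

$$\int_0^LV\,\sigma(\sqrt{\mathcal A})V\,dx=\tfrac12\big[G(0)-G(U(L))\big]\le\tfrac13. \tag{2.5}$$

Extend $U$ oddly about $0$ and evenly about $L$. The resulting periodic function satisfies (2.2) on $(-L,L)$, and $\sigma(D)U'$ is bounded on $\mathbb R$. Split $U$ with a smooth Fourier cut-off equal to one on $[-2,2]$. The low-frequency part has a bounded derivative because $U$ is bounded. By (2.5), the derivative of the high-frequency part is bounded in $L^2$ over a period. Thus $U$ has a modulus of continuity depending only on a lower bound for $\sigma(2)$. The same argument applies to any function obeying (2.3).

Let $L\to\infty$, using longer and longer partial products if (2.1) is infinite. A subsequence converges locally uniformly. Testing against functions with Fourier transform in $C_c^\infty(\mathbb R)$ gives (2.2) for the limit. Testing against those with Fourier transform in $C_c^\infty(\mathbb R\setminus\{0\})$ turns (2.5) into the integral bound in (2.3).

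Finally, consider a limit of translates $U(x_n+\cdot)$ with $x_n\to+\infty$. By (2.3) and the Riemann–Lebesgue lemma its spectrum lies in $\{0\}$, so it is constant. It is non-negative and solves (2.2), so it equals $1$. Hence $U(+\infty)=1$.

### 2.2. Uniqueness

Let $\delta$ be a real odd Schwartz function and $v=\delta/x$. Then $\hat v$ is real and $\hat\delta=i\hat v'$. For polynomial $\sigma$ we obtain

$$\int\frac{\delta}{x}\,\sigma(D)\delta'\,dx=-\frac1{2\pi}\int k\sigma\,\hat v\hat v'\,dk=\frac1{4\pi}\int(k\sigma)'\,\hat v^2\,dk\ge0. \tag{2.6}$$

In this case (2.2) is an ordinary differential equation. Its rest point $U=1$ is hyperbolic, since $1+ik\sigma(k)$ has no real zero. Every profile therefore approaches $1$ exponentially, with all derivatives. For the difference $\delta=U_1-U_2$ of two profiles, (2.2) and (2.6) give

$$\int_0^\infty(U_1+U_2)\,\delta^2\,\frac{dx}{x}\le0 .$$

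Thus $U_1=U_2$, which completes the proof of Theorem 2.1. ∎

### 2.3. Approach to a sharp cut-off

Call a sequence $\sigma_n$ of the form (2.1) *truncating* if $\sigma_n(k)\to0$ for $|k|<1$ and $\sigma_n(k)\to\infty$ for $|k|>1$. Hyperviscosity with $\alpha\to\infty$ and cosh-dissipation with $\mu\to\infty$ are examples.

**Prop. 2.2.** *Let $\sigma_n$ be truncating, let $U_n$ be profiles satisfying (2.3), and let $x_n\in\mathbb R$. A subsequence of $U_n(x_n+\cdot)$ converges locally uniformly, and the limit satisfies*

$$\operatorname{supp}\hat U\subset[-1,1],\qquad \operatorname{supp}\widehat{F(U)}\cap(-1,1)=\emptyset. \tag{2.7}$$

*Proof.* Equicontinuity was shown in Section 2.1. The first condition follows from (2.3), because $\sigma_n\to\infty$ uniformly on compact subsets of $|k|>1$.

For complex $k$ we have $|\sigma_n(k)|\le\sigma_n(|k|)$. So $\sigma_n$ and its derivatives tend to zero locally uniformly in the unit disc. Testing (2.2) against $\psi$ with $\hat\psi\in C_c^\infty(-1,1)$ gives the second condition. ∎

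## 3. Oscillations in the hyperviscous boundary layer

In this section $f=k^{2\alpha}$ with integer $\alpha\ge2$, and $U$ is its profile. We use the notation

$$m=2\alpha-1,\qquad\beta=\frac\pi m,\qquad\lambda=\sin\frac\beta2,\qquad\kappa=\frac{2\lambda}3,\qquad\langle x\rangle=1+|x| .$$

On $x\ge0$ we put $w=U-1$, so that $|w|\le1$. Constants implied by $\lesssim$ do not depend on $\alpha$.

### 3.1. An estimate from dilations

**Prop. 3.1.** *For $R\ge1$ we have $\int_R^{2R}w^2dx\lesssim1$. Moreover $w(x)\to0$ as $x\to\infty$, uniformly in $\alpha$.*

*Proof.* Let $U_\rho(x)=U(\rho x)$ with $0<\rho<1$. By scaling,

$$F(U)-\rho^mF(U_\rho)=-2\sigma(D)(U-U_\rho)' .$$

Introduce

$$B(a,a')=G(a)-G(a')-F(a')(a-a')=\tfrac13(a-a')^2(a+2a'),$$

which is non-negative for $a,a'\ge0$. We have the algebraic identity

$$\big[F(U)-\rho^mF(U_\rho)\big](U-U_\rho)=B(U_\rho,U)+\rho^mB(U,U_\rho)-(1-\rho^m)\big[G(U_\rho)-G(U)\big]. \tag{3.1}$$

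By (2.6), the integral of the left side against $dx/x$ is non-positive. Frullani's formula gives

$$\int_0^\infty\big[G(U_\rho)-G(U)\big]\frac{dx}x=\frac23\ln\frac1\rho. \tag{3.2}$$

Hence $\int_0^\infty B(U_\rho,U)\,dx/x\le\frac23\ln(1/\rho)$. Write $F(x)$ for $F(U(x))$. Since $(a^2-a'^2)^2\lesssim B(a,a')$ on $[0,\sqrt3]^2$, it follows that

$$\int_0^\infty|F(\rho x)-F(x)|^2\frac{dx}x\lesssim|1-\rho|,\qquad\tfrac12\le\rho\le\tfrac32. \tag{3.3}$$

The case $\rho>1$ is obtained by rescaling $x$.

Fix a Schwartz function $\psi$ with integral one and spectrum in $[-1,1]$. There $\sigma\le\sigma^{1/2}$, so (2.2) and (2.3) give $\|\psi*F\|_2\lesssim1$. Next,

$$|F-\psi*F|^2(x)\lesssim\int|\psi(t)|\,|F(x)-F(x-t)|^2dt .$$

For $x\in[R,2R]$ the range $|t|>x/2$ contributes $O(R^{-2})$. In the remaining range put $x-t=\rho x$ and use (3.3):

$$\int_R^{2R}|F-\psi*F|^2dx\lesssim1+R^2\int_{1/2}^{3/2}\frac{|1-\rho|\,d\rho}{\langle R(1-\rho)\rangle^{3}}\lesssim1 .$$

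As $|w|\le|F|$, the first assertion follows.

If the second failed, there would be $x_n\to\infty$ and $\alpha_n\to\infty$ with $|w_{\alpha_n}(x_n)|$ bounded away from zero. By Prop. 2.2 and the first assertion, a subsequence of the translates would converge to a non-zero $\tilde w\in L^2(\mathbb R)$ with $\tilde w\ge-1$. By (2.7), $\tilde w$ is orthogonal to $F(1+\tilde w)=\tilde w(2+\tilde w)$. This forces $\tilde w=0$, a contradiction. ∎

### 3.2. Factorization of the linear problem

The roots of $k^m=i$ and of $k^m=-i$ in the upper half-plane are, respectively,

$$\zeta_j=e^{i\theta_j},\quad\theta_j=(2j+\tfrac12)\beta,\quad 0\le j\le\alpha-1,$$

$$\eta_l=e^{i\chi_l},\quad\chi_l=(2l+\tfrac32)\beta,\quad 0\le l\le\alpha-2 .$$

Define

$$P(k)=\prod_j\Big(1-\frac{k^2}{\zeta_j^2}\Big),\qquad Q(k)=\prod_l\Big(1-\frac{k^2}{\eta_l^2}\Big),\qquad Z(k)=\frac{1-ik^m}{P(k)}=\frac{\prod_l(1-k/\eta_l)}{\prod_j(1-k/\zeta_j)} .$$

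The polynomials $P$ and $Q$ are positive on the real axis, and $PQ=1+k^{2m}$. The function $Z$ has neither zeros nor poles in the closed lower half-plane.

Let $z$, $q$ and $g$ be the inverse Fourier transforms of $Z$, $1/Q$ and $1/(1+ik^m)$. Then $g=z*q$. By residues,

$$z(x)=\mathbf 1_{x>0}\sum_jz_je^{i\zeta_jx},\quad z_j=\frac{2i}{P'(\zeta_j)};\qquad q(x)=\sum_lc_le^{i\eta_l|x|},\quad|c_l|=\frac{|P(\eta_l)|}{2m}.$$

Similarly, $g$ is a sum of the $e^{i\zeta_jx}$ for $x>0$ and of the $e^{i\eta_l|x|}$ for $x<0$, with coefficients of modulus $1/m$. We also set $w_0(x)=-\int_x^\infty z$ for $x\ge0$. Then $w_0(0)=-Z(0)=-1$.

**Prop. 3.2.** *We have*

$$|z|+|w_0|\lesssim\langle x\rangle^{-1/2}e^{-\kappa|x|},\qquad|q|\lesssim\langle x\rangle^{-3/2}e^{-2\kappa|x|},\qquad|g|\lesssim\langle x\rangle^{-1}e^{-\kappa|x|}, \tag{3.4}$$

*and the derivatives of $z,q,g$ obey the same bounds for $x\neq0$. For real $k$,*

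$$|Z(k)|\lesssim\big(\,\big||k|-1\big|+1/m\big)^{-1/2},\qquad\text{and}\qquad|Z(k)|\lesssim1/|k|\ \text{ if }|k|\ge2. \tag{3.5}$$

*Finally,*

$$z_0/(i\zeta_0)=-m^{-1/2}e^{i(\pi-\beta)/4}. \tag{3.6}$$

*Proof.* Put

$$E_n=\prod_{r=1}^n2\sin2r\beta,\qquad O_n=\prod_{r=1}^n2\sin(2r-1)\beta,\qquad\gamma_n=O_n/E_n .$$

Since $m$ is odd, $E_{\alpha-1}=\sqrt m$. The relation $\sin2r\beta=\sin(m-2r)\beta$ then gives $E_{\alpha-1-n}O_n=\sqrt m$. Taking moduli in the products for $P'(\zeta_j)$ and $P(\eta_l)$, we find

$$|z_j|=\frac1{E_jE_{\alpha-1-j}}=\frac{\gamma_j}{\sqrt m},\qquad|c_l|=\frac{O_{l+1}O_{\alpha-1-l}}{2m}=\frac{\gamma_l\sin(2l+1)\beta}{\sqrt m}.$$

The inequality $\sin^2a\ge\sin(a-\beta)\sin(a+\beta)$ and telescoping give $\gamma_n^2\le\sin\beta/\sin(2n+1)\beta$ for $n\le\alpha-2$. Using also $|z_j|=|z_{\alpha-1-j}|$, we obtain

$$|z_j|\lesssim m^{-1}(\sin\theta_j)^{-1/2},\qquad|c_l|\lesssim m^{-1}(\sin\chi_l)^{1/2}.$$

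Now $\sin\theta_j\ge\lambda$ and $\sin\chi_l\ge2\lambda$. Counted from either end, the $n$-th sine is comparable to $n/m$. Thus (3.4) follows from

$$\frac1m\sum_{n=1}^m\Big(\frac nm\Big)^ae^{-cn|x|/m}\lesssim\langle x\rangle^{-1-a},\qquad a=-\tfrac12,\ 0,\ \tfrac12 .$$

Differentiation multiplies each term by a number of modulus one.

The bounds (3.5) follow by the same summation from $Z=\sum_jz_j/[i(k-\zeta_j)]$ and $2|k-\zeta_j|\ge\big||k|-1\big|+\sin\theta_j$. Lastly,

$$-\frac{i\zeta_0}{z_0}=\prod_{r=1}^{\alpha-1}(1-e^{-4ir\beta})=\sqrt m\;i^{\alpha-1}e^{-i\beta\alpha(\alpha-1)}=\sqrt m\,e^{-i(\pi-\beta)/4}. \qquad ∎$$

### 3.3. Reduction to an integral equation

Let $W(k)=\int_0^\infty we^{-ikx}dx$ and $h=\frac12w^2\mathbf 1_{x>0}$. The compensated spectral amplitude is

$$b(k):=\tfrac12\widehat{U'}(k)=\operatorname{Re}(1+ikW).$$

It satisfies $\hat u=2ib/k$ and $b(0)=1$, and $b^2$ is the compensated energy spectrum.

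For real $k$, the Fourier transform of (2.2) reads

$$\operatorname{Re}\big[(1+ik^m)W\big]+k^{m-1}=-\operatorname{Re}\hat h .$$

Because $(1+ik^m)Z=Q$ is real, the transform $W_0=(Z-1)/(ik)$ of $w_0$ solves this equation with $h=0$. Subtracting and dividing by $Q$, we get

$$\operatorname{Re}\big[(W-W_0)/Z\big]=-\operatorname{Re}\hat h/Q .$$

Since $w(0)=w_0(0)$, the quotient $(W-W_0)/Z$ is analytic and $O(1/k)$ in the lower half-plane. It is therefore the transform of an $L^2$ function $n$ supported on $x\ge0$, and

$$n(x)+n(-x)=-(q*h)(x)-(q*h)(-x).$$

It follows that $n=-q*h-\nu$, where $\nu$ is the odd function with

$$\nu(t)=\int_0^\infty q(t+y)h(y)\,dy,\qquad t>0 .$$

Convolving with $z$ gives the exact relations

$$w=w_0-g*h-z*\nu\qquad(x>0), \tag{3.7}$$

$$1+ikW=ZM-\frac{ik\hat h}{1+ik^m},\qquad M(k)=1-2k\int_0^\infty\nu(t)\sin kt\,dt. \tag{3.8}$$

Prop. 3.1 and (3.4) imply

$$|\nu(t)|\lesssim\langle t\rangle^{-3/2}\ln(2+|t|)\,e^{-2\kappa|t|}. \tag{3.9}$$

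**Prop. 3.3.** *For $x\ge0$ we have $|w(x)|\lesssim\langle x\rangle^{-1/2}e^{-\kappa x}$.*

*Proof.* Let $S=\sup_{x\ge0}\langle x\rangle^{1/2}e^{\kappa x}|w|$. For each $\alpha$ this is finite, since by the stable manifold theorem $w$ decays at every exponential rate below $\lambda$.

By (3.4) and (3.9), both $w_0$ and $z*\nu$ obey the asserted bound. Hence (3.7) gives

$$\langle x\rangle^{1/2}e^{\kappa x}|w(x)|\lesssim1+S\,I(x),\qquad I(x)=\int_0^\infty\frac{\langle x\rangle^{1/2}}{\langle y\rangle^{1/2}}\,\frac{|w(y)|}{\langle x-y\rangle}\,dy .$$

We use Prop. 3.1 and the Cauchy–Schwarz inequality on dyadic intervals. For $x\ge2$, the range $y\notin[x/2,2x]$ contributes $O(x^{-1/2}\ln x)$ to $I$. Splitting the rest at $|x-y|=\ell\ge2$ bounds it by a constant times

$$\ln\ell\,\sup_{y\ge x/2}|w(y)|+\ell^{-1/2}.$$

Thus $I(x)\to0$ as $x\to\infty$, uniformly in $\alpha$. For bounded $x$ we use $|w|\le1$. Together these give $S\le C+S/2$, with $C$ independent of $\alpha$. ∎

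## 4. Truncated solutions

**Theorem 4.1.** *There is exactly one bounded odd function $U_\infty$ which is non-negative for $x\ge0$ and satisfies (2.7). For every truncating sequence, the profiles of Theorem 2.1 converge to it locally uniformly. For hyperviscosity the convergence is uniform on $\mathbb R$.*

*Let $u_\infty=-U_\infty$, and let $\mathcal R=-u_\infty u_\infty'$, which is the limit of the dissipation terms $f(D)u$. Then*

$$u_\infty(x)=-1-\frac2{\sqrt{3\pi x}}\sin\Big(x-\frac\pi4\Big)+O\Big(\frac{\ln x}x\Big),\qquad x\to+\infty, \tag{4.1}$$

$$\hat u_\infty(k)=\frac{2i}{\sqrt{3(1-k)}}+O\Big(\ln\frac1{1-k}\Big),\qquad k\uparrow1, \tag{4.2}$$

$$\hat{\mathcal R}(k)=\frac{2i}{\sqrt{3(k-1)}}+O\Big(\ln\frac1{k-1}\Big),\qquad k\downarrow1. \tag{4.3}$$

In Sections 4.1 and 4.2, $U$ denotes the limit of a subsequence of hyperviscous profiles, provided by Prop. 2.2. By Prop. 3.3 the convergence is uniform and $|w|\lesssim\langle x\rangle^{-1/2}$. Uniqueness is proved in Section 4.3.

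### 4.1. Structure of the singularity

For $|k|<1$, expanding the logarithms and summing over the roots gives

$$\ln\frac{P(k)}{Q(k)}=-\sum_{n\ge1}\frac{k^{2n}}{n\cos n\beta}\longrightarrow\ln(1-k^2).$$

The limit is justified by $|\cos n\beta|\ge\lambda$, which makes the terms with $n\ge m/4$ exponentially small. Since $PQ\to1$, we get $P\to(1-k^2)^{1/2}$ and $Q\to(1-k^2)^{-1/2}$.

For $|k|>1$ we use $P(k)=k^{2\alpha}P(1/k)$ and $Q(k)=k^{2\alpha-2}Q(1/k)$. Then $1/Q\to0$, and altogether

$$Z\to Z_\infty=\begin{cases}(1-k^2)^{-1/2},&|k|<1,\\-i\,\operatorname{sgn}k\,(k^2-1)^{-1/2},&|k|>1.\end{cases}$$

This is the Fourier transform of $J_0(x)\mathbf 1_{x>0}$. Prop. 3.2 supplies domination in $k$ and equicontinuity in $x$. So, locally uniformly,

$$z\to J_0\ \ (x>0),\qquad q\to\frac{J_1(x)}{2x},\qquad g\to\frac{\sin x}{\pi x},\qquad w_0\to-\int_x^\infty J_0 .$$

By dominated convergence, (3.7) and (3.9) hold in the limit, with $\kappa=0$. Also $M$ converges locally uniformly and $\hat h$ converges in $L^2$. Hence (3.8) converges in $L^1_{\rm loc}$ to

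$$1+ikW=Z_\infty M-ik\hat h\,\mathbf 1_{|k|<1}. \tag{4.4}$$

Put $N=M(1)$, a real number. We now evaluate the terms of (3.7) as $x\to\infty$. First,

$$w_0=\sqrt{2/(\pi x)}\,\sin(x-\pi/4)+O(x^{-3/2}),\qquad g*h=O(x^{-1}\ln x).$$

In $z*\nu$, the range $|t|>x/2$ contributes $O(x^{-1}\ln x)$ by (3.9). For $|t|\le x/2$ we have

$$J_0(x-t)=\sqrt{2/(\pi x)}\,\cos(x-t-\pi/4)+O(\langle t\rangle x^{-3/2}).$$

Using (3.9) again and the oddness of $\nu$, we conclude that

$$w(x)=N\sqrt{\frac2{\pi x}}\,\sin\Big(x-\frac\pi4\Big)+O\Big(\frac{\ln x}x\Big). \tag{4.5}$$

In particular, $h$ differs from $N^2(1-\sin2x)\mathbf 1_{x>1}/(2\pi x)$ by an integrable function. So $\hat h$ is bounded near $k=1$. Moreover, (3.9) gives, near $k=1$,

$$|M(k)-N|\lesssim|k-1|^{1/2}\ln(1/|k-1|).$$

The real part of (4.4) therefore yields

$$b(k)=\frac N{\sqrt{1-k^2}}+O\Big(\ln\frac1{1-k}\Big),\qquad k\uparrow1. \tag{4.6}$$

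We also have $\mathcal R=-\frac12F(U)'$ and $\widehat{F(U)}=4\operatorname{Re}(W+\hat h)$. The imaginary part of (4.4) then yields

$$\hat{\mathcal R}(k)=\frac{2iM(k)}{\sqrt{k^2-1}}-2ik\operatorname{Re}\hat h(k),\qquad k>1. \tag{4.7}$$

Thus (4.1)–(4.3) follow once we show that $N=\sqrt{2/3}$.

### 4.2. The coefficient of the singularity

Fix an even Schwartz function $\Theta\ge0$ with $\Theta(0)=1$ and spectrum in $[-1,1]$. Any bounded solution of (2.7) satisfies

$$\int F(U)\,\psi\,dx=0\qquad\text{for all }\psi\in L^1\text{ with spectrum in }[-1,1]. \tag{4.8}$$

Indeed, $\psi$ is the $L^1$ limit of the Schwartz functions $\psi((1-2\varepsilon)x)\Theta(\varepsilon x)$, whose spectra lie in $(-1,1)$.

By the Paley–Wiener theorem, the bounded functions with spectrum in $[-1,1]$ are the entire functions of exponential type at most one which are bounded on $\mathbb R$. This class is preserved when a zero is divided out.

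*The modulus of $N$.* Take $\psi=(U-U_\rho)/x$ in (4.8). It is integrable because $|w|\lesssim\langle x\rangle^{-1/2}$. Since $F(U)(U-U_\rho)=B(U_\rho,U)-[G(U_\rho)-G(U)]$, formula (3.2) gives the exact identity

$$\int_0^\infty B(U_\rho,U)\,\frac{dx}x=\frac23\ln\frac1\rho. \tag{4.9}$$

Put $\rho=1-\varepsilon$ and $x=t/\varepsilon$, and divide by $\varepsilon$. The left side becomes $\int_0^\infty xB\,dt/t^2$.

Since $U$ is band-limited, $U'$ is the convolution of $U$ with the derivative of a Schwartz function. Hence $|w'|\lesssim\langle x\rangle^{-1/2}$, and so $xB\lesssim\min(t^2,1)$ for $\varepsilon\le1/2$. For fixed $t$, (4.5) gives

$$xB=\frac{8N^2}\pi\sin^2\frac t2\,\cos^2\Big(\frac t\varepsilon-\frac t2-\frac\pi4\Big)+o(1).$$

Dominated convergence and the Riemann–Lebesgue lemma turn (4.9) into

$$\frac23=\frac{4N^2}\pi\int_0^\infty\frac{\sin^2(t/2)}{t^2}\,dt=N^2 .$$

*The sign of $N$.* Suppose that $U'(iy)=0$ for some $y\ge0$. As $U'$ is even, $\psi=U'/(x^2+y^2)$ is entire and may be used in (4.8). Integration by parts gives

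$$0=\int_0^\infty\frac{F(U)U'}{x^2+y^2}\,dx=\int_0^\infty\big[G(U)-G(0)\big]\frac{2x\,dx}{(x^2+y^2)^2}.$$

If $y=0$, the boundary term at the origin vanishes because then $U=O(x^3)$. But $0\le U\le\sqrt3$ implies $G(U)\le G(0)$, with strict inequality for large $x$. So the last integral is negative, a contradiction.

Since $U'(0)\ge0$, it follows that

$$U'(iy)=\frac2\pi\int_0^1b(k)\cosh ky\,dk>0\qquad\text{for all }y\ge0 .$$

By (4.6), this integral has the sign of $N$ for large $y$. Hence $N=\sqrt{2/3}$.

### 4.3. Independence of the dissipation function

Let $\tilde U$ be any bounded odd solution of (2.7) with $\tilde U\ge0$ for $x\ge0$. The difference $\delta=\tilde U-U$ is Lipschitz by Bernstein's inequality. Apply (4.8) to both solutions with

$$\psi=\delta((1-\varepsilon)x)\,\Theta(\varepsilon x)/x$$

and subtract. Since $|\delta(x)-\delta((1-\varepsilon)x)|\le C\varepsilon x$, we obtain

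$$\int_0^\infty(\tilde U+U)\,\delta^2\,\Theta(\varepsilon x)\,\frac{dx}x\le C\varepsilon\int_0^\infty|\delta|\,\Theta(\varepsilon x)\,dx. \tag{4.10}$$

The right side is bounded as $\varepsilon\to0$. Fatou's lemma and $U(+\infty)=1$ give $\int_1^\infty\delta^2dx/x<\infty$.

By the Cauchy–Schwarz inequality, the right side of (4.10) is at most

$$C\varepsilon R+C\Big(\int_R^\infty\delta^2\frac{dx}x\Big)^{1/2}$$

for every $R\ge1$. It therefore tends to zero, and Fatou's lemma gives $\delta=0$.

Together with Prop. 2.2, this proves convergence along every truncating sequence and completes the proof of Theorem 4.1. ∎

It is easy to see how a fit could suggest the exponent $2/3$. In the normalization of [10], the fitted modulus is $0.2(1-k)^{-2/3}+0.8$, while the leading term of (4.6) corresponds to $2/\big(k\sqrt{3\pi(1-k^2)}\big)$. At $k=0.9$, $0.95$ and $0.98$ these two expressions differ by less than six per cent.

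## 5. Spectrum of the hyperviscous shock in the bottleneck range

We return to $f=k^{2\alpha}$, and write $\omega=\cos(\beta/2)$ and $\zeta=\zeta_0=\omega+i\lambda$.

**Theorem 5.1.** *For each integer $\alpha\ge2$,*

$$u(x)=-1-A_\alpha e^{-\lambda x}\sin(\omega x-\phi_\alpha)+o(e^{-\lambda x}),\qquad x\to+\infty, \tag{5.1}$$

*with $A_\alpha\ge0$. As $\alpha\to\infty$,*

$$A_\alpha=\sqrt{\frac8{3(2\alpha-1)}}\,\big(1+o(1)\big),\qquad\phi_\alpha\to\frac\pi4\pmod{2\pi}. \tag{5.2}$$

*Moreover, with $m=2\alpha-1$,*

$$\sup_{k>0}\Big|\frac{b(k)}{\sqrt m}-H(m\ln k)\Big|\to0,\qquad H(y)=\frac{e^{-y/2}}{\sqrt{24\pi^3}}\,\Big|\Gamma\Big(\frac14+\frac{iy}{2\pi}\Big)\Big|^2. \tag{5.3}$$

*Proof.* Fix $\alpha$. As $x\to+\infty$, the functions $z$, $w_0$ and $g$ are dominated by the mode $e^{i\zeta x}$ and its conjugate. Its coefficients are $z_0$, $z_0/(i\zeta)$ and $\zeta/(im)$, respectively.

Since $2\kappa>\lambda$, both $e^{\lambda|x|}h$ and $e^{\lambda|x|}\nu$ are integrable. Dominated convergence in (3.7) gives $w=2\operatorname{Re}(C_\alpha e^{i\zeta x})+o(e^{-\lambda x})$, where

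$$C_\alpha=\frac{z_0}{i\zeta}\,M(\zeta)-\frac\zeta{im}\,\hat h(\zeta).$$

This proves (5.1).

Now let $\alpha\to\infty$. Prop. 3.3 gives

$$\int_0^\infty e^{\lambda x}h\,dx\lesssim\int_0^\infty\langle x\rangle^{-1}e^{-\lambda x/3}dx\lesssim\ln m. \tag{5.4}$$

By (3.9) and the bound $|\sin\zeta t|\le e^{\lambda t}$, we have $M(\zeta)\to N$. With (3.6) we obtain $\sqrt m\,C_\alpha\to-\sqrt{2/3}\,e^{i\pi/4}$, which is (5.2).

For the spectrum, (3.8) and (5.4) show that, uniformly in real $k$,

$$b(k)=M(k)/P(k)+O(\ln m). \tag{5.5}$$

Pairing conjugate factors of $P$ gives

$$\frac{P(e^{y/m})}{P(1)}=e^{\alpha y/m}\prod_{\theta_j<\pi/2}\Big(1+\frac{\sinh^2(y/m)}{\sin^2\theta_j}\Big),$$

with an additional factor $\cosh(y/m)$ when $\alpha$ is odd. Since $m\sin\theta_j\gtrsim j+1$ in this range, the expression converges locally uniformly for complex $y$ to

$$e^{y/2}\prod_{j\ge0}\Big(1+\frac{y^2}{\pi^2(2j+\frac12)^2}\Big)=\frac{e^{y/2}\,\Gamma(\frac14)^2}{\Gamma(\frac14+\frac{iy}{2\pi})\,\Gamma(\frac14-\frac{iy}{2\pi})}.$$

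To find $P(1)$, compare derivatives at the common zero $y=i\pi/2$. By (3.6), the derivative of $P(e^{y/m})$ there has modulus $2/\sqrt m$. The derivative of the limit has modulus $\Gamma(\frac14)^2/(2\pi^{3/2})$. Hence, locally uniformly for real $y$,

$$\frac1{\sqrt m\,P(e^{y/m})}\to\frac{e^{-y/2}}{4\pi^{3/2}}\,\Big|\Gamma\Big(\frac14+\frac{iy}{2\pi}\Big)\Big|^2 .$$

As $M(e^{y/m})\to\sqrt{2/3}$, formula (5.5) gives (5.3) for bounded $y=m\ln k$.

For $|y|\ge Y\ge1$ we use $1/P\le|Z|$, the bounds (3.5), and $|M(k)|\lesssim\langle k\rangle$. They give

$$m^{-1/2}|M/P|\lesssim Y^{-1/2}+m^{-1/2}.$$

By Stirling's formula $H(y)\to0$ as $|y|\to\infty$, and the uniform statement follows. ∎

In particular, the least damped mode is excited for all large $\alpha$. The maximum of the compensated energy spectrum $b^2$ is asymptotic to $m\max H^2$ and is attained at $k=1+O(1/m)$. At the cut-off itself,

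$$b(1)^2\sim\frac{\Gamma(1/4)^4}{24\pi^3}\,(2\alpha-1).$$

The continuation of $H$ has poles at $y=\pm i\pi(2j+\frac12)$, and all of them contribute at the same order in $\alpha$. The linearized solution of [10] keeps only those with $j=0$.

The energy balance gives an independent check on the constants. Multiplying (2.2) by $U'$ and integrating shows that $\frac4\pi\int_0^\infty\sigma b^2dk=\frac23$ for every $\alpha$. On the other hand, Barnes' first lemma gives $\int_{\mathbb R}|\Gamma(\frac14+it)|^4dt=2\pi^3$, so that

$$\frac4\pi\int_{\mathbb R}e^yH(y)^2\,dy=\frac23 .$$

The layer $k=1+O(1/m)$ thus accounts for the whole dissipation of the shock.

## 6. Conclusions

We have shown that a Burgers shock has a well-defined limit when the dissipation tends to a sharp cut-off. The limit is band-limited and solves the stationary Galerkin-truncated equation (2.7). It is the same for all truncating sequences in the class (2.1). Its spectrum diverges as $(1-k)^{-1/2}$ just below the cut-off, and the limiting dissipation term has the mirror-image singularity just above it. For hyperviscosity, the singularity is rounded off into the explicit bottleneck (5.3), and the two parameters left to numerics in [10] are given by (5.2).

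The results concern the stationary boundary layer equation. They do not show that time-dependent solutions approach these profiles, and the opposite order of limits, $\alpha\to\infty$ at fixed cut-off, leads to the truncated dynamics discussed in [2]. Uniqueness is proved among odd profiles of one sign on each half-line. The formulas for $A_\alpha$ and $\phi_\alpha$ are asymptotic and require integer $\alpha$. Their corrections, and the extension to fractional hyperviscosity, remain open.
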